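\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\OY}{{\mathcal O}_Y}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\DXY}{\D_{X\to Y}}
\newcommand{\DYX}{\D_{Y\leftarrow X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\p}{{\mathfrak p}}

\begin{document}

\title{Cusps and Lifting of Differential Operators}
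\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Nevins that a good
cuspidal quotient $X\to Y$ of good Cohen-Macaulay varieties induces a
Morita equivalence between $\D_X$ and $\D_Y$. A residue computation on
affine space shows that differential operators with source $\OX$ or $\OY$
lift locally along surjections. Noetherian induction then writes the
identity of each of these sheaves, locally, as a sum of operators
factoring through the other. The proof works over any field, and it
includes the case of smooth $X$ conjectured by Hart and Smith.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential Operators on Cuspidal Varieties}
Singularities can destroy the familiar properties of rings of differential
operators, as the cubic cone shows \cite{BGG}. Cusps are an exception.
Following \cite{BN}, call a universal homeomorphism $f:X\to Y$ of
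Cohen-Macaulay (CM) varieties a {\em cuspidal quotient}. Such a map
identifies the underlying spaces of $X$ and $Y$. It gives two bimodules
for $\D_X$ and $\D_Y$: the sheaf $\DXY$ of differential operators from
$\OY$ to $\OX$, and the sheaf $\DYX$ of operators in the opposite
direction. The main theorem of Ben-Zvi and Nevins
\cite[Theorems 1.2 and 4.3]{BN} says that these bimodules are inverse to
one another under a vanishing condition on local cohomology, called
{\em goodness} (Definition \ref{good}).

\begin{thm}[Ben-Zvi--Nevins]\label{main}
Let $f:X\to Y$ be a cuspidal quotient over a field $k$. Assume that $X$,
$Y$ and $f$ are good; this is automatic when $X$ is smooth. Then
composition of operators gives isomorphisms of bimodules
\begin{equation}\label{pairings}
\DYX\ot_{\D_X}\DXY\xrightarrow{\ \sim\ }\D_Y,\qquad
\DXY\ot_{\D_Y}\DYX\xrightarrow{\ \sim\ }\D_X.
\end{equation}
Consequently $\DXY$ and $\DYX$ induce equivalences between the categories
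of left (respectively right) modules over $\D_X$ and $\D_Y$, and these
equivalences preserve quasicoherence.
\end{thm}

For normalizations of curves in characteristic zero this is due to Smith
and Stafford \cite{SS}. Hart and Smith \cite{HS} treated CM surfaces with
smooth bijective normalization and conjectured the same result in all
dimensions. Varieties of quasiinvariants were treated in \cite{BEG}.

We know of two proofs of the general statement. The original one
establishes a Grothendieck-Sato formula for pro-coherent sheaves of jets,
using Nagata compactification and Grothendieck duality. It then computes
the $*$- and $!$-pullbacks of the bimodules, and uses these computations
in separate arguments for the cokernel and the kernel of the first map in
\eqref{pairings}. The second proof, due to Jiang \cite[Theorem 7.7]{Jiang},
deduces the theorem from an $\infty$-categorical theory of modules over a
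derived ring of differential operators. Yang \cite{Yang} develops a related
derived theory, which relies on \cite{BN} in the cuspidal case.

\subsection{The Lifting Property}
Our proof works with individual operators between modules over a
commutative ring $A$ of finite type over $k$. Say that an $A$-module $P$
has the {\em lifting property} if, for every surjection of $A$-modules
$N\to N''$, every differential operator $P\to N''$ lifts to a differential
operator $P\to N$. The main point is that a faithful module with this
property behaves like a generator, and not only like a projective module.

\begin{thm}\label{factor}
Let $P$ and $L$ be finitely generated $A$-modules with the lifting
property, and suppose $L$ is faithful. Then
$\id_P=\sum_{i=1}^n\alpha_i\beta_i$ for some differential operators
$\beta_i:P\to L$ and $\alpha_i:L\to P$.
\end{thm}

The proof is one paragraph of Noetherian induction. If $f$ is given locally
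by $A\subseteq B$, goodness implies that $A$ and $B$ have the lifting
property. The cases $(P,L)=(A,B)$ and $(P,L)=(B,A)$ of Theorem
\ref{factor} then give explicit inverses to the two maps \eqref{pairings}.
The argument needs no compactification, derived category, pro-object or
pullback functor. All that it uses about the dualizing sheaf, which occurs
in the definition of goodness, is its description as the linear dual of the
coordinate ring over a Noether normalization.

Several ingredients come from earlier work. Comparing the two rings through
these bimodules goes back to \cite{SS}. The implication from goodness to
lifting appears in the proof of \cite[Theorem 2.15]{BN}. We obtain it by
reducing the Grothendieck-Sato formula to the classical description of
operators on affine space by residues. The obstructions to lifting were
introduced by Smith and Van den Bergh \cite{SV}. They were studied further
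by Jeffries \cite{Jeffries}, who proved a graded Grothendieck-Sato formula
by local duality; see also \cite{JMMPQ}. Lemma \ref{nonzero} is standard,
and a form of it is also used in \cite[Lemma 4.1]{BN}. The induction built
on it is the Noetherian case of Gruson's filtration by quotients of a
faithful module \cite[Theorem 4.1]{V}, whose application to cohomological
dimension (Lemma \ref{cd}) is found in \cite[Theorem 2.2]{DNT}. We prove
each of these statements in the form we need. Our contribution is Theorem
\ref{factor} and the elementary route through it to Theorem \ref{main}.

\subsection{Overview}
Section \ref{lifting section} derives the lifting property from goodness.
Section \ref{morita section} proves Theorem \ref{factor} and then Theorem
\ref{main}. Section \ref{complements} is not needed for either proof. It
identifies the equivalences with $f^*$ and $f^!$, and shows that any one of
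the three goodness hypotheses implies the other two. We do not revisit the
results of \cite{BN} on stratifications, crystals or induced modules.

\section{Goodness and the Lifting Property}\label{lifting section}

\begin{convention}
The field $k$ is arbitrary, and $\ot$ means $\ot_k$. Varieties are
integral, separated and of finite type over $k$. For a commutative
$k$-algebra $A$ of finite type, $A^e$ denotes $A\ot A$ and $I_A$ denotes
the kernel of the multiplication map $A^e\to A$.
\end{convention}

For an ideal $J$ of a Noetherian ring, $\Gamma_J$ is the functor of
elements killed by a power of $J$, and $H^i_J$ are its derived functors. We
use the following textbook properties \cite{BS}. The functors $H^i_J$
depend only on $\sqrt J$. They are computed by the \v{C}ech complex on any
finite set of generators of $J$. In particular, they vanish above the number of
generators, and they commute with localization, direct limits and
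restriction of scalars. Finally, $\Gamma_J$ preserves injective modules, so
for $J\subseteq I$ the equality $\Gamma_I\Gamma_J=\Gamma_I$ gives a
spectral sequence $H^p_IH^q_J\Rightarrow H^{p+q}_I$.

\subsection{Cuspidal Quotients and Differential Operators}\label{setup}
For $A$-modules $M$ and $N$, let $A^e$ act on $\Hom_k(M,N)$ by
$((a\ot b)\phi)(m)=a\phi(bm)$. The module of {\em differential operators}
from $M$ to $N$ is
\[
D_A(M,N)=\Gamma_{I_A}\Hom_k(M,N).
\]
For a submodule $N'\subseteq N$, the module $D_A(M,N')$ therefore consists
of the operators in $D_A(M,N)$ with image in $N'$. Maps of $A$-modules are
differential operators, and so are composites of differential operators.
For coherent sheaves $\cM,\cN$ on a variety $Y$, these modules are the
sections over affine open sets of a quasicoherent sheaf $\D_Y(\cM,\cN)$
\cite[IV.16.8]{EGA}. Quasicoherence holds for both $\OY$-structures,
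because inverting $a\ot1$ and inverting $1\ot a$ have the same effect on an
$I_A$-torsion module.

Let $f:X\to Y$ be a cuspidal quotient of varieties of dimension $d$. As a
universal homeomorphism, $f$ is finite, surjective and radicial
\cite[IV.2.4.5]{EGA}. Over an affine open set $\spec A\subseteq Y$ it is
thus given by a finite extension of domains $A\subseteq B$, which we call a
{\em chart}. We write $I=I_A$. Since $f$ is radicial, the diagonal
$X\to X\times_YX$ is surjective, which means that
\begin{equation}\label{radical}
\sqrt{IB^e}=\sqrt{I_B}.
\end{equation}
Hence $D_A(B,B)=D_B(B,B)$. All four sheaves in Theorem \ref{main} are
therefore sheaves of operators on $Y$:
\begin{align*}
\D_Y&=\D_Y(\OY,\OY), & \DYX&=\D_Y(\OX,\OY),\\
\DXY&=\D_Y(\OY,\OX), & \D_X&=\D_Y(\OX,\OX).
\end{align*}
In \cite{BN} the two bimodules are introduced as duals of jets, that is, as
$\Gamma_I\Hom_A(A\ot B,A)$ and $\Gamma_I\Hom_B(B\ot A,B)$ on a chart. These
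are $D_A(B,A)$ and $D_A(A,B)$ by adjunction.

\begin{defn}[{\cite[Definition 2.9]{BN}}]\label{good}
Let $Z\subseteq Y\times X$ be the graph of $f$, and let $\omega_X$ be the
dualizing sheaf of $X$. One calls $f$ {\em good} if
$\underline{H}^{d+1}_Z(\cN\boxtimes\omega_X)=0$ for all quasicoherent
sheaves $\cN$ on $Y$. A CM variety is {\em good} if its identity map is
good.
\end{defn}

On a chart, the ideal of $Z$ is generated by $I$, and every $A$-module
extends to a quasicoherent sheaf on $Y$. So $f$ is good exactly when, on
every chart,
\begin{equation}\label{good affine}
H^{d+1}_I(N\ot\omega_B)=0\quad\text{for all $A$-modules $N$.}
\end{equation}

We need two standard facts about the CM domain $B$. Suppose $B$ is finite
over a polynomial subring $R=k[x_1,\dots,x_d]$. Then $B$ is a projective
$R$-module, by the Auslander-Buchsbaum formula, and
$\omega_B\cong\Hom_R(B,R)$ (see \cite[III.8]{RD}, or
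\cite[Theorem 3.3.7]{BH} for the local statement).

\subsection{The Grothendieck-Sato Formula by Residues}

\begin{prop}\label{GS}
On any chart $A\subseteq B$ of a cuspidal quotient there is an isomorphism
\[
H^d_I(N\ot\omega_B)\cong D_A(B,N),
\]
natural in the $A$-module $N$.
\end{prop}

\begin{proof}
Choose a Noether normalization $R=k[x_1,\dots,x_d]\subseteq A$. Put
$z_j=1\ot x_j-x_j\ot1$ and $J=(z_1,\dots,z_d)$. Then $R^e$ is the
polynomial ring $R[z]$ over $R=R\ot1$, and as $R^e$-modules
\[
N\ot R=N[z],\qquad \Hom_k(R,N)=\Hom_R(R[z],N).
\]
The \v{C}ech complex of $N[z]$ on $z_1,\dots,z_d$ has cohomology only in
degree $d$, where it is
$\bigoplus_{\nu\in{\mathbf N}^d}Nz^{-\nu-\mathbf 1}$, with
$\mathbf 1=(1,\dots,1)$. An element $\phi$ of $\Hom_R(R[z],N)$ is
$J$-torsion exactly when it kills all but finitely many monomials $z^\nu$.
Hence $\phi\mapsto\sum_\nu\phi(z^\nu)z^{-\nu-\mathbf 1}$ is a bijection
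\begin{equation}\label{residue}
\Gamma_J\Hom_k(R,N)\xrightarrow{\ \sim\ }H^d_J(N\ot R).
\end{equation}
It commutes with $R$ and with each $z_j$, so it is $R^e$-linear.

Now apply $\Hom_R(B,-)$, formed using the action of $1\ot R$. This functor
takes $\Hom_k(R,N)$ to $\Hom_k(B,N)$. Since $B$ is finitely generated and
projective over $R$, it also equals $-\ot_R\omega_B$, so it takes $N\ot R$
to $N\ot\omega_B$. It is exact and commutes with localization, hence with
every $H^q_J$, including $\Gamma_J$. We obtain
\[
H^d_J(N\ot\omega_B)\cong\Gamma_J\Hom_k(B,N),\qquad
H^q_J(N\ot\omega_B)=0\quad(q\ne d).
\]
The isomorphism is functorial in the $R$-modules $N$ and $B$. As $A$ acts
on both by $R$-linear maps, the isomorphism is $A^e$-linear.

Finally, $JA^e\subseteq I$, and the spectral sequence
$H^p_IH^q_J\Rightarrow H^{p+q}_I$ for $N\ot\omega_B$ has a single row. Thus
\begin{equation}\label{all degrees}
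H^{d+p}_I(N\ot\omega_B)\cong H^p_I\big(\Gamma_J\Hom_k(B,N)\big).
\end{equation}
For $p=0$ the right side is $\Gamma_I\Hom_k(B,N)=D_A(B,N)$.
\end{proof}

\begin{corollary}\label{good lifts}
If $f$ is good, then on every chart the $A$-module $B$ has the lifting
property. If $Y$ is good, then so does the $A$-module $A$.
\end{corollary}

\begin{proof}
An exact sequence $0\to N'\to N\to N''\to0$ of $A$-modules remains exact
after tensoring over $k$ with $\omega_B$. Proposition \ref{GS} turns the
long exact sequence of local cohomology into
\[
D_A(B,N)\to D_A(B,N'')\to H^{d+1}_I(N'\ot\omega_B),
\]
and the last term is zero by \eqref{good affine}. The second assertion is
the first one applied to $\id_Y$.
\end{proof}

\section{The Morita Equivalence}\label{morita section}

In this section we use one elementary lemma twice: first to factor the
identity operator, and then to check goodness when $X$ is smooth.

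\subsection{Factoring the Identity}

\begin{lemma}\label{nonzero}
Let $L$ be a finitely generated faithful module over a Noetherian ring $S$.
Then $\Hom_S(L,W)\neq0$ for every nonzero $S$-module $W$.
\end{lemma}

\begin{proof}
Let $\p$ be an associated prime of $W$, so that the residue field
$\kappa(\p)$ embeds in $W_\p$. Since $L$ is finitely generated and
faithful, $L_\p\ne0$. By Nakayama's lemma $L_\p$ maps onto $\kappa(\p)$.
Hence $\Hom_S(L,W)_\p=\Hom_{S_\p}(L_\p,W_\p)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $T\subseteq D_A(P,P)$ be the group of finite sums
$\sum\alpha_i\beta_i$ with $\beta_i\in D_A(P,L)$ and
$\alpha_i\in D_A(L,P)$. Among the submodules $N\subseteq P$ with
$D_A(P,N)\subseteq T$, which include $N=0$, choose a maximal one. It
suffices to show that $N=P$.

Suppose not, and let $\pi:P\to P/N$ be the projection. Lemma \ref{nonzero}
gives a nonzero $A$-linear map $u:L\to P/N$. The submodule
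$N'=\pi^{-1}(u(L))$ strictly contains $N$. By the lifting property of $L$,
there is $\alpha\in D_A(L,P)$ with $\pi\alpha=u$. Now let
$\delta\in D_A(P,N')$. By the lifting property of $P$, applied to the
surjection $L\to u(L)$, there is $\beta\in D_A(P,L)$ with
$u\beta=\pi\delta$. Then $\pi(\delta-\alpha\beta)=0$, so
\[
\delta-\alpha\beta\in D_A(P,N)\subseteq T
\]
and $\delta\in T$. Thus $D_A(P,N')\subseteq T$, contradicting the
maximality of $N$.
\end{proof}

\subsection{Quotients of Smooth Varieties}

\begin{lemma}\label{cd}
Let $L$ be a finitely generated faithful module over a Noetherian ring $S$,
and let $I\subseteq S$ be an ideal. If $H^i_I(L)=0$ for all $i>d$, then
$H^i_I(W)=0$ for all $i>d$ and all $S$-modules $W$.
\end{lemma}

\begin{proof}
The functor $H^i_I$ is zero for large $i$, so we may use descending
induction. Let $i>d$ and suppose $H^{i+1}_I=0$. Then $H^i_I$ is right
exact, so it kills every quotient of $L$. Given a finitely generated $W$,
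choose $N\subseteq W$ maximal with $H^i_I(N)=0$. If $N\neq W$, Lemma
\ref{nonzero} gives a submodule $N'\supsetneq N$ such that $N'/N$ is a
quotient of $L$. Then $H^i_I(N')=0$, a contradiction. So $H^i_I(W)=0$, and
the general case follows by taking direct limits.
\end{proof}

\begin{prop}\label{smooth}
If $f:X\to Y$ is a cuspidal quotient and $X$ is smooth, then $X$, $Y$ and
$f$ are good.
\end{prop}

\begin{proof}
Work on a chart. The diagonal of $X$ is cut out by $d$ equations near each
of its points. By \eqref{radical} we therefore have
$H^i_I(B^e)=H^i_{I_B}(B^e)=0$ for $i>d$. The $A^e$-module $B^e$ is finitely
generated, and it is faithful because it contains $A^e$. By Lemma
\ref{cd}, $H^{d+1}_I$ kills every $A^e$-module. This gives
\eqref{good affine} for $f$, for $\id_Y$ and, using \eqref{radical} again,
for $\id_X$.
\end{proof}

\subsection{Inverting the Bimodules}

\begin{proof}[Proof of Theorem \ref{main}]
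The assertion about smooth $X$ is Proposition \ref{smooth}. The maps
\eqref{pairings} are globally defined maps of bimodules, so it suffices to
invert them over each chart $A\subseteq B$. The $A$-modules $A$ and $B$ are
finitely generated and faithful, and they have the lifting property by
Corollary \ref{good lifts}. Theorem \ref{factor} gives
\[
\id_A=\sum\alpha_i\beta_i,\qquad
\alpha_i\in D_A(B,A),\quad\beta_i\in D_A(A,B).
\]
Over $\spec A$, define
\[
s:\D_Y\to\DYX\ot_{\D_X}\DXY,\qquad s(\delta)=\sum\alpha_i\ot\beta_i\delta.
\]
Composition sends $s(\delta)$ back to $\delta$. Conversely, let $\phi$ and
$\psi$ be local sections of $\DYX$ and $\DXY$. Each $\beta_i\phi$ is a
section of $\D_X$, so
\[
s(\phi\psi)=\sum\alpha_i\ot(\beta_i\phi)\psi
=\sum\alpha_i\beta_i\phi\ot\psi=\phi\ot\psi.
\]
Thus $s$ is inverse to the first map of \eqref{pairings}. The same argument
with $(P,L)=(B,A)$ inverts the second.

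Tensoring with $\DXY$ and with $\DYX$, on the left or on the right,
therefore gives mutually quasi-inverse functors. A quasicoherent module
over $\D_X$ or $\D_Y$ is locally the cokernel of a map of free modules. Its
image is then locally the cokernel of a map between direct sums of copies
of one of the bimodules, and so is quasicoherent.
\end{proof}

\begin{example}
Let $A=k[t^2,t^3]$ and $B=k[t]$, and let $\iota:A\to B$ be the inclusion.
For $(P,L)=(A,B)$, the induction can be run along the chain
$0\subset t^2B\subset A$. At the top step, $u:B\to A/t^2B=k$ is evaluation
at $0$, and it lifts to $1-t\del:B\to A$. The remainder
$\id_A-(1-t\del)\iota=t\del$ has image in $t^2B$, so it factors through
$t^2:B\to A$. The result, valid in every characteristic, is
\[
\id_A=(1-t\del)\circ\iota+t^2\circ(t^{-1}\del).
\]
\end{example}

\section{Complements}\label{complements}

\subsection{The Pullback Functors}
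The lifting property also recovers the description of the equivalences
given in \cite[Remark 4.5]{BN}.

\begin{prop}
In the situation of Theorem \ref{main}, the equivalence from quasicoherent
$\D_Y$-modules to $\D_X$-modules is given on underlying $\OX$-modules by
$f^*$ for left modules, and by $f^!=\underline{\Hom}_{\OY}(\OX,-)$ for
right modules.
\end{prop}

\begin{proof}
On a chart, write $D=D_A(A,A)$. The natural map $N\ot_AD\to D_A(A,N)$ is an
isomorphism for $N$ free of finite rank. Both sides are right exact in $N$,
the second by Corollary \ref{good lifts}. Hence $B\ot_AD=D_A(A,B)$, and for
a left module $M$ we get $D_A(A,B)\ot_DM=B\ot_AM$. On right modules the
equivalence is right adjoint to its quasi-inverse, which is the tensor
product with $D_A(A,B)$. It is therefore
$\Hom_D(B\ot_AD,-)=\Hom_A(B,-)$. These identifications are canonical, so
they glue.
\end{proof}

\subsection{Comparing the Goodness Conditions}
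The dimension shift in the next proof is the one used in
\cite[Section 7]{Jiang}; see also \cite[Section 4]{Jeffries} for the graded
Gorenstein case.

\begin{prop}
Let $f:X\to Y$ be a cuspidal quotient. If one of $X$, $Y$ and $f$ is good,
then all three are, and the conclusions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Suppose first that $f$ is good, and work on a chart. If $E$ is an injective
$A$-module, then $\Hom_k(B,E)=\Hom_A(A\ot B,E)$ is injective over $A\ot B$,
and so is its $J$-torsion submodule. By \eqref{all degrees},
$H^i_I(E\ot\omega_B)=0$ for $i>d$. Embedding an arbitrary $A$-module $N$ in
such an $E$, we get surjections
\[
H^i_I\big((E/N)\ot\omega_B\big)\to H^{i+1}_I(N\ot\omega_B)\qquad(i>d).
\]
Induction on $i$, starting from \eqref{good affine}, shows that
$H^i_I(N\ot\omega_B)=0$ for all $N$ and all $i>d$. In particular
$H^i_I(L)=0$ for $i>d$, where $L=A\ot\omega_B$.

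If instead $Y$ or $X$ is good, apply this argument to its identity map. It
gives the same vanishing for $L=A\ot\omega_A$ or, by \eqref{radical}, for
$L=B\ot\omega_B$. In each case $L$ is a finitely generated $A^e$-module. It
is faithful because each tensor factor is a nonzero torsion-free
$A$-module, and so contains a copy of $A$. By Lemma \ref{cd}, $H^i_I$ kills
every $A^e$-module for $i>d$. As in Proposition \ref{smooth}, it follows
that $X$, $Y$ and $f$ are good.
\end{proof}

\begin{remark}
The vanishing obtained at the end of this proof is the condition called
{\em very good} in \cite[Definition 2.9]{BN}. Thus good and very good are
equivalent, both for CM varieties and for cuspidal quotients.
\end{remark}

\end{document}
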